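\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[matrix,arrow]{xy}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\fb{\mathfrak{b}}
\def\qlineq{\sim_{\Q}}
\def\lct{\mathrm{lct}}
\def\ord{\mathrm{ord}}
\def\mult{\mathrm{mult}}
\def\ge{\geqslant}
\def\le{\leqslant}

\title{Log canonical thresholds of K\"ahler--Einstein Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The global log canonical threshold of a smooth Fano variety equals its
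$\alpha$-invariant. By a theorem of Birkar, this number is rational if it
does not exceed $1$. We show that there are no further restrictions, even
for varieties that carry a K\"ahler--Einstein metric. For all integers
$0<p<q$ and $n\ge 22q^3$, we construct a smooth K-stable Fano variety of
dimension $n$ and Picard rank $2$ whose global log canonical threshold is
$p/q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:intro}

Let $X$ be a complex Fano variety with at most log terminal singularities.

\begin{definition}
The global log canonical threshold of $X$ is
$$
\lct(X)=\sup\Big\{\lambda\in\Q\ \Big\vert\ (X,\lambda D)\
\text{is log canonical for every effective}\ D\qlineq -K_X\Big\}.
$$
\end{definition}

For smooth $X$, Demailly \cite[Appendix~A]{CS08} identified this number
with the $\alpha$-invariant of Tian. If $X$ is smooth of dimension $n$ and
$\lct(X)>n/(n+1)$, then $X$ has a K\"ahler--Einstein metric \cite{Ti87} and
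is K-stable \cite{OS12}. In the other direction, every K-semistable Fano
variety of dimension $n$ satisfies $\lct(X)\ge 1/(n+1)$ (see \cite{FO18}).

\begin{example}
The thresholds of smooth del Pezzo surfaces are $1/3$, $1/2$, $2/3$, $3/4$,
$5/6$ and $1$ (see \cite{Ch08}). Smooth Fano threefolds give further values,
such as $1/5$, $1/4$ and $3/7$ (see \cite{CS08}).
\end{example}

\begin{example}
\label{example:Pukhlikov}
A general hypersurface $X\subset\P^{n+1}$ of degree $n+1\ge 6$ has
$\lct(X)=1$ (see \cite{Pu05}). In particular, it is K-stable.
\end{example}

Jiang \cite{Ji17} and Liu and Zhuang \cite{LZ22} asked about gaps in the set
of all thresholds. For singular varieties, the gaps proposed in \cite{LZ22}
do not exist (see \cite{LZh26}, \cite{LW26}), and much more is known.

\begin{example}
\label{example:Wu}
Wu \cite{Wu26} proved that every rational number in $[1/(n+1),1/2]$ is the
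threshold of a K-polystable toric Fano variety of dimension $n$. Wu and Zeng
\cite{WZ26} proved that every rational number in $(0,n/(n+1))$ is the
threshold of a K-unstable Fano variety of dimension $n\ge 3$.
\end{example}

Both constructions in Example~\ref{example:Wu} use singularities. Moreover,
the threshold of a toric Fano variety is at most $1/2$, and in the smooth
toric case it is the reciprocal of an integer (see \cite[Section~5]{CS08}).
So these results leave open the problem in Tian's original setting.

\begin{question}
\label{question:main}
Which numbers in $(0,1]$ are $\alpha$-invariants of smooth Fano varieties?
Which of them occur for K\"ahler--Einstein manifolds?
\end{question}

Such a number must be rational by \cite[Theorem~1.7]{Bi21}. The goal of this
paper is to prove the converse.

\begin{theorem}
\label{theorem:main}
Let $p$, $q$ and $n$ be integers such that $0<p<q$ and $n\ge 22q^3$. Then
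there is a smooth Fano variety $X$ of dimension $n$ such that
\begin{itemize}
\item $\lct(X)=p/q$;
\item $\mathrm{rk}\,\mathrm{Pic}(X)=2$;
\item $X$ is K-stable, and hence admits a K\"ahler--Einstein metric.
\end{itemize}
\end{theorem}

Together with Example~\ref{example:Pukhlikov} and Birkar's theorem, this
answers Question~\ref{question:main}.

\begin{corollary}
For a real number $0<\lambda\le 1$, the following are equivalent:
\begin{itemize}
\item $\lambda$ is rational;
\item $\lambda$ is the $\alpha$-invariant of a smooth Fano variety;
\item in every sufficiently large dimension, $\lambda$ is the
$\alpha$-invariant of a K\"ahler--Einstein Fano manifold.
\end{itemize}
\end{corollary}

\begin{remark}
A smooth Fano variety with $\lct(X)>1$ would have $|-K_X|=\varnothing$. We
do not know whether such a variety exists. We also do not determine the
thresholds that occur in Picard rank $1$.
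\end{remark}

The varieties in Theorem~\ref{theorem:main} are explicit. Write
$p/q=d/(d+m)$. Take general forms $f_0,\ldots,f_m$ of degree $d$ and a
general form $g$ of degree $n+1-md$ on $\P^{n+1}$. Then
$$
X=\Big\{g=0,\ \ s_i^mf_j=s_j^mf_i\ \text{for all}\ i,j\Big\}
\subset\P^{n+1}\times\P^m,
$$
where $s_0,\ldots,s_m$ are coordinates on $\P^m$. The fibers of $X\to\P^m$
are Fano complete intersections of index $1$. We show that all of them,
including the singular ones, have thresholds close to $1$. This forces
$\lct(X)$ to be the reciprocal of the largest coefficient with which the
pullback of a hyperplane in $\P^m$ can occur in an effective anticanonical
$\Q$-divisor. That coefficient is $(d+m)/d$.

Our estimate on the fibers follows the method of Zhuang \cite{Zh20}, which
combines Nadel vanishing with a count of monomials. It was extended to
singular complete intersections by Liu and Zhuang \cite{LZ21}. The passage
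from fibers to the total space is a version of an argument used in
\cite[Proposition~5.19]{Vi95}, \cite{Hw07} and \cite[Section~2]{CS08}. The
proof of K-stability uses ideas of Stibitz and Zhuang \cite{SZ19} and of
Abban and Zhuang \cite{AZ22}.

Section~\ref{section:preliminaries} contains the known results that we need
and two local estimates. In Section~\ref{section:fibers}, we study complete
intersections of index $1$. In Section~\ref{section:construction}, we
construct the variety $X$. We compute its threshold in
Section~\ref{section:lct} and prove its K-stability in
Section~\ref{section:stability}.

\section{Preliminaries}
\label{section:preliminaries}

Let $X$ be a normal Gorenstein variety. We write $A_X(G)$ for the log
discrepancy of a prime divisor $G$ over $X$. Let $\fb\subset\O_X$ be a
non-zero ideal, and let $\kappa\ge 0$ be rational. The pair $(X,\fb^\kappa)$
is log canonical if $\kappa\,\ord_G(\fb)\le A_X(G)$ for all $G$. The
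multiplier ideal $\mathcal{J}(\fb^\kappa)$ consists of the local functions
$h$ such that
\begin{equation}
\label{equation:multiplier}
\ord_G(h)>\kappa\,\ord_G(\fb)-A_X(G)
\end{equation}
for all $G$. The following is Nadel's vanishing theorem (see
\cite[Section~9.4]{La04}).

\begin{theorem}
\label{theorem:Nadel}
Suppose that $X$ is projective, $H$ is an ample Cartier divisor, and
$\fb\otimes\O_X(kH)$ is globally generated. Then
$$
H^1\Big(X,\ \mathcal{J}(\fb^\kappa)\otimes\O_X(K_X+lH)\Big)=0
$$
for every integer $l>\kappa k$.
\end{theorem}

We use inversion of adjunction in the following form.

\begin{theorem}[\cite{Ka07}]
\label{theorem:adjunction}
Let $S\subset X$ be a normal prime Cartier divisor, and let $P\in S$. Let
$\Delta$ be an effective $\Q$-Cartier $\Q$-divisor whose support does not
contain $S$. Then $(X,S+\Delta)$ is log canonical at $P$ if and only if
$(S,\Delta\vert_S)$ is log canonical at $P$.
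\end{theorem}

This also applies to boundaries that involve an ideal, since the ideal can
be replaced by the average of the divisors of many general elements.

\begin{lemma}
\label{lemma:mult}
Let $j\in\{1,2\}$, and let $D_1,\ldots,D_j$ be effective divisors on a
smooth quasi-projective variety $X$. If $j=2$, assume that they have no
common components. Let $\fb$ be the ideal generated by their equations.
Suppose that $(X,\fb^\kappa)$ is not log canonical at a point $P$. Then
$$
\mult_P\big(D_1\cdot\ldots\cdot D_j\big)>\big(j/\kappa\big)^j.
$$
\end{lemma}

\begin{proof}
Cut $X$ down to dimension $j$ by general hyperplanes through $P$. The
multiplicity does not change, and the restricted pair is not log canonical
by Theorem~\ref{theorem:adjunction}. Now apply the inequality
$e(\fb)\,\lct(\fb)^j\ge j^j$ for an ideal of finite colength on a smooth
germ of dimension $j$ (see \cite{dFEM04}).
\end{proof}

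The next result is due to Suzuki. It extends a lemma of Pukhlikov about
hypersurfaces.

\begin{theorem}[{\cite[Proposition~2.1]{Su17}}]
\label{theorem:Suzuki}
Let $X$ be a smooth complete intersection of codimension $c$ in a projective
space, and let $H$ be its hyperplane class. Let $\Gamma$ be an effective
cycle of codimension $j<\dim(X)/2$ that is rationally equivalent to $aH^j$.
Then $\mult_Z(\Gamma)\le a$ for every irreducible subvariety $Z\subset X$ of
dimension at least $jc$.
\end{theorem}

Let $H$ be an ample Cartier divisor on a projective variety $X$. A divisor
of $k$-basis type for $H$ is a $\Q$-divisor
$$
\frac{1}{kh}\sum_{i=1}^{h}\big(e_i=0\big),
$$
where $e_1,\ldots,e_h$ is a basis of $H^0(X,\O_X(kH))$. Now let $X$ be a
smooth Fano variety, and let $G$ be a prime divisor over $X$. Denote by
$S_k(G)$ the maximum of $\ord_G$ on the divisors of $k$-basis type for
$-K_X$. It is attained by every basis compatible with the filtration given
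by $\ord_G$.

\begin{theorem}[\cite{FO18}, \cite{BJ20}, \cite{BBJ21}]
\label{theorem:delta}
The limit $S(G)=\lim_k S_k(G)$ exists. Put
$$
\delta(X)=\inf_G\frac{A_X(G)}{S(G)}.
$$
If $\delta(X)>1$, then $X$ is K-stable and admits a K\"ahler--Einstein
metric.
\end{theorem}

We need the fact that an ideal of small colength in many variables has a
large threshold (cf.\ \cite[Section~3]{Zh20}). In the next two lemmas, $r$,
$w$ and $L$ are positive integers such that $L\ge 4$ and $w\ge 4rL$.

\begin{lemma}
\label{lemma:colength}
Let $I\subset\O_{\C^w,0}$ be an ideal of colength at most $(2w)^r/r!$. Then
$(\C^w,I^L)$ is log canonical at the origin.
\end{lemma}

\begin{proof}
Passing to an initial ideal preserves the colength, and it does not increase
the threshold by semicontinuity \cite{DK01}. So we may assume that $I$ is
monomial.

Suppose that the pair is not log canonical. By \cite{Ho01}, there are
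non-negative weights of the variables, with sum $1$, such that every
monomial in $I$ has weight greater than $1/L$. Let $h$ be the number of
variables of weight at most $2/w$. Then $h\ge w/2$. A monomial of degree at
most $2r$ in these variables has weight at most $4r/w\le 1/L$, so it does
not lie in $I$. Hence the colength of $I$ is at least
$$
\binom{h+2r}{2r}>\frac{(w/2)^{2r}}{(2r)!}
\ge\frac{1}{r!}\left(\frac{w^2}{8r}\right)^r\ge\frac{(2w)^r}{r!},
$$
because $w\ge 16r$. This is a contradiction.
\end{proof}

By the rank of a hypersurface singularity we mean the rank of the quadratic
part of its equation.

\begin{lemma}
\label{lemma:colength-singular}
Let $P\in S$ be a normal germ of dimension $w+1$ that is either smooth or a
hypersurface singularity of rank at least $2$. Let $J\subset\O_{S,P}$ be an
ideal of colength $\ell\le(2w)^r/r!$. Then $(S,J^L)$ is log canonical at
$P$.
\end{lemma}

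\begin{proof}
If $S$ is smooth, restrict $J$ to a smooth divisor through $P$, and apply
Lemma~\ref{lemma:colength} and Theorem~\ref{theorem:adjunction}.

Otherwise $S$ is given in $\C^{w+2}$ by an analytic equation
$\phi(x,y,z_1,\ldots,z_w)=0$ whose quadratic part is $xy+Q(z)$. Let $J_1$ be
the preimage of $J$ in $\O_{\C^{w+2},0}$. For $\tau\ne 0$, put
$$
\phi_\tau=\tau^{-4}\phi\big(\tau^2x,\tau^2y,\tau^3z\big),\qquad
J_\tau=\Big\{h\big(\tau^2x,\tau^2y,\tau^3z\big)\ \Big\vert\ h\in J_1\Big\}.
$$
The functions $\phi_\tau$ extend holomorphically to $\tau=0$, with
$\phi_0=xy$. The ideals $J_\tau$ have colength $\ell$ and contain
$\mathfrak{m}^\ell$, where $\mathfrak{m}$ is the maximal ideal. Taking the
limit in the Grassmannian of $\O_{\C^{w+2},0}/\mathfrak{m}^\ell$, we get an
ideal $J_0$ of colength $\ell$. Near $\tau=0$, the ideals $J_\tau$ have
generators that depend holomorphically on $\tau$.

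The restriction of $J_0$ to the subspace $x=y=0$ has colength at most
$\ell$. By Lemma~\ref{lemma:colength} and two applications of
Theorem~\ref{theorem:adjunction}, we have $\lct(\phi_0J_0^L)\ge 1$. The
number $\lct(\phi_\tau J_\tau^L)$ is the same for all $\tau\ne 0$. So it is
at least $1$ by semicontinuity \cite{DK01}. Now put $\tau=1$ and apply
Theorem~\ref{theorem:adjunction} to $S$.
\end{proof}

\section{Complete intersections}
\label{section:fibers}

Let $c\ge 2$, $L\ge 4$ and $N\ge 11cL$ be integers. Let $V\subset\P^N$ be a
complete intersection of $c$ hypersurfaces whose degrees sum to $N$. Suppose
that
\begin{itemize}
\item the set $\mathrm{Sing}(V)$ is finite;
\item every singular point is a hypersurface singularity of rank at least
$4c+2$.
\end{itemize}
Then $V$ is normal and irreducible, and $-K_V$ is the hyperplane class $H$.
The homogeneous coordinate ring of $V$ is factorial by Grothendieck's
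theorem \cite[XI, 3.14]{Gr68}. So every effective Weil divisor on $V$ is cut
out by a hypersurface.

\begin{theorem}
\label{theorem:fiber}
Let $j\in\{1,2\}$, and let $D_1,\ldots,D_j\in|kH|$. If $j=2$, assume that
these divisors have no common components. Let $\fb$ be the ideal generated
by their equations. Then
$$
\ord_G(\fb)\le\frac{k}{j}\cdot\frac{L+1}{L}\,A_V(G)
$$
for every prime divisor $G$ over $V$.
\end{theorem}

\begin{proof}
Let $Z$ be the union of $\mathrm{Sing}(V)$ and the locus where
$(V,\fb^{j/k})$ is not log canonical. We claim that $\dim(Z)\le 2c$.

Suppose not. A general hyperplane section $V'$ of $V$ is a smooth complete
intersection of codimension $c$ in $\P^{N-1}$, and $\dim(Z\cap V')\ge 2c$.
By Theorem~\ref{theorem:adjunction}, the restriction of our pair to $V'$ is
not log canonical at any point of $Z\cap V'$. So, by Lemma~\ref{lemma:mult},
the cycle $D_1\cdot\ldots\cdot D_j\cdot V'$ has multiplicity greater than
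$k^j$ at every point of $Z\cap V'$. Its class on $V'$ is $k^jH^j$, which
contradicts Theorem~\ref{theorem:Suzuki}. The claim is proved.

Fix a point $P\in V$. Let $S\subset\P^{N-2c}$ be the intersection of $V$
with $2c$ general hyperplanes through $P$. The variety $S$ and all the
intermediate sections are smooth outside $P$, so they are normal. Each
hyperplane lowers the rank of a quadratic form by at most $2$. Hence
$P\in S$ is either a smooth point or a hypersurface singularity of rank at
least $2$. The set $Z\cap S$ is finite. By Bertini's theorem, the pair
$(S,\fb_S^{j/k})$ is log canonical outside $Z\cup P$, where $\fb_S=\fb\O_S$.

Take a positive rational number $\kappa<j/k$, and put
$J=\mathcal{J}(\fb_S^\kappa)$. Then $\O_S/J$ has finite support. Put
$$
r=2c+1,\qquad w=\dim(S)-1=N-3c-1.
$$
Since $K_S\sim(2c-1)H$ and $\kappa k<2$, Theorem~\ref{theorem:Nadel} gives
$H^1(S,J\otimes\O_S(rH))=0$. Thus
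$$
\mathrm{length}\big(\O_S/J\big)\le h^0\big(S,\O_S(rH)\big)
\le\binom{N+1}{r}\le\frac{(2w)^r}{r!}.
$$
Moreover, we have $w\ge 4rL$, because $4L\le 2cL$ and $3c+1\le cL$. So
$(S,J^L)$ is log canonical at $P$ by Lemma~\ref{lemma:colength-singular}.

Let $G$ be a prime divisor over $S$ whose center contains $P$. By
\eqref{equation:multiplier}, we have
$$
\kappa\,\ord_G(\fb_S)\le A_S(G)+\ord_G(J)\le\frac{L+1}{L}A_S(G).
$$
Let $\kappa$ tend to $j/k$, and put $\mu=jL/(k(L+1))$. We see that
$(S,\fb_S^\mu)$ is log canonical at $P$. By
Theorem~\ref{theorem:adjunction}, so is $(V,\fb^\mu)$. Since $P$ is
arbitrary, the assertion follows.
\end{proof}

The case $j=1$ gives the following result.

\begin{corollary}
\label{corollary:fiber-lct}
The pair $(V,\frac{L}{L+1}D)$ is log canonical for every effective
$\Q$-divisor $D\qlineq H$.
\end{corollary}

The case $j=2$ gives a better bound for divisors of basis type (cf.\
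\cite{SZ19}).

\begin{lemma}
\label{lemma:fiber-basis}
Suppose that $k$ is sufficiently large. Then $(V,\frac{3}{2}D)$ is log
canonical for every divisor $D$ of $k$-basis type for $H$.
\end{lemma}

\begin{proof}
Put $h(l)=h^0(V,\O_V(lH))$, and put
$$
\theta_k=\frac{h(0)+\ldots+h(k-1)}{k\,h(k)}.
$$
Then $\theta_k$ tends to $1/(\dim(V)+1)$. So we may assume that
$\theta_k\le 1/15$.

Let $G$ be a prime divisor over $V$, and put $A=A_V(G)$. Since $L\ge 4$,
Theorem~\ref{theorem:fiber} shows that $\ord_G(\Gamma)\le\frac54\gamma A$
for every prime divisor $\Gamma\in|\gamma H|$. Call $\Gamma$ bad if
$\ord_G(\Gamma)>\frac58\gamma A$. There is at most one bad divisor. Indeed,
if $\Gamma_1\in|\gamma_1H|$ and $\Gamma_2\in|\gamma_2H|$ were different bad
divisors, then $\gamma_2\Gamma_1$ and $\gamma_1\Gamma_2$ would violate
Theorem~\ref{theorem:fiber} with $j=2$.

If there is no bad divisor, then $\ord_G(D)\le\frac58A$, and we are done.
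Otherwise, let $\Gamma\in|\gamma H|$ be the bad divisor, and let $a$ be its
coefficient in $D$. At most $h(k-i\gamma)$ elements of a basis vanish to
order at least $i$ along $\Gamma$. Since $h$ is non-decreasing, we get
$$
a\gamma\le\frac{\gamma}{k\,h(k)}\sum_{i\ge 1}h(k-i\gamma)
\le\theta_k\le\frac{1}{15}.
$$
Therefore
$$
\ord_G(D)\le\frac54a\gamma A+\frac58(1-a\gamma)A
=\frac58(1+a\gamma)A\le\frac23A.
$$
\end{proof}

\section{Fano fibrations}
\label{section:construction}

Let $p$, $q$ and $n$ be as in Theorem~\ref{theorem:main}. Put
$$
d=2p,\qquad m=2(q-p),\qquad N=n+1,\qquad c=m+1,\qquad L=2q,
$$
and put $\lambda=p/q=d/(d+m)$. Since $q\ge 2$, we have $N>44q^2$. We also
have $c<2q$ and $md\le q^2$. Hence
\begin{equation}
\label{equation:numbers}
L\ge 4,\qquad N\ge 11cL,\qquad N-md\ge 2,\qquad\lambda\le\frac{L}{L+1}.
\end{equation}

Let $g$ be a general form of degree $N-md$ on $\P^N$, and let
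$f_0,\ldots,f_m$ be general forms of degree $d$. Let $Y$ be the hypersurface
$g=0$. Then $Y$ is smooth, and $f_0\cdots f_m=0$ cuts out a divisor with
simple normal crossings on $Y$. In particular,
$$
B=\big\{g=f_0=\ldots=f_m=0\big\}
$$
is smooth of dimension $n-m-1$. For $t=(t_0:\ldots:t_m)\in\P^m$, put
$$
V_t=\Big\{g=0,\ \ t_if_j=t_jf_i\ \text{for all}\ i,j\Big\}\subset\P^N.
$$

\begin{lemma}
\label{lemma:general}
Every $V_t$ satisfies the assumptions of Section~\ref{section:fibers}.
\end{lemma}

\begin{proof}
We may assume that $t_0=1$. Then $V_t$ is given by the $c$ equations
\begin{equation}
\label{equation:fiber}
g=f_1-t_1f_0=\ldots=f_m-t_mf_0=0,
\end{equation}
whose degrees sum to $N$. The intersection of $V_t$ with the hypersurface
$f_0=0$ is the smooth scheme $B$. Thus $V_t$ is a complete intersection, and
it is smooth along the ample divisor $B$. So $\mathrm{Sing}(V_t)$ is finite.

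Fix $t$ and a point $P\in\P^N$. The forms in \eqref{equation:fiber} have
degree at least $2$. So the linear map that sends $(g,f_0,\ldots,f_m)$ to
their $2$-jets at $P$ is surjective. Passing through $P$ imposes $c$
conditions. There are two ways in which $P$ can be a singular point of a
forbidden type.
\begin{itemize}
\item The Jacobian matrix has rank at most $c-2$. This imposes $2(N-c+2)$
further conditions.
\item The Jacobian matrix has rank $c-1$, which imposes $N-c+1$ further
conditions, and the resulting hypersurface singularity has rank at most
$4c+1$. As the second order terms vary, its quadratic part runs through all
quadratic forms in $N-c+1$ variables. So the bound on the rank imposes at
least $N-5c$ more conditions.
\end{itemize}
In both cases, the total number of conditions exceeds
$N+m=\dim(\P^N\times\P^m)$. Hence no such pair $(P,t)$ exists for general
forms.
\end{proof}

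Let $X\subset Y\times\P^m$ be given by the equations $s_i^mf_j=s_j^mf_i$.
There is a commutative diagram
$$
\xymatrix{
X\ar[r]^{\eta}\ar[d]_{\phi}&W\ar[r]^{\pi}\ar[d]^{\psi}&Y\\
\P^m\ar[r]^{\xi}&\P^m&}
$$
where $\pi$ is the blow up of $B$, the morphism $\psi$ is given by
$(f_0:\ldots:f_m)$, the morphism $\xi$ raises the coordinates to the $m$-th
power, and the square is Cartesian. The scheme fiber of $\phi$ over $s$ is
$V_{\xi(s)}$.

Let $H$ and $F$ be the pullbacks to $X$ of the hyperplane classes of $\P^N$
and $\P^m$, the latter by $\phi$. Let $E$ be the pullback of the exceptional
divisor of $\pi$. Then
\begin{equation}
\label{equation:E}
E\sim dH-mF.
\end{equation}

\begin{lemma}
\label{lemma:Fano}
The variety $X$ is a smooth Fano variety of dimension $n$. One has
$-K_X\sim H+F$ and $\mathrm{Pic}(X)=\Z H\oplus\Z F$.
\end{lemma}

\begin{proof}
The pullbacks by $\psi$ of the coordinate hyperplanes are the proper
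transforms of the divisors $f_i=0$. They have simple normal crossings.
Locally, the morphism $\eta$ extracts $m$-th roots of their equations. So
$X$ is smooth of dimension $n$, and the ramification divisor of $\eta$ has
class $(m+1)(m-1)F$. The variety $X$ is connected, because the fibers of
$\phi$ are connected.

We have $K_Y\sim-(md+1)H$, and $B$ has codimension $m+1$ in $Y$. Hence
$$
K_X\sim-(md+1)H+mE+(m^2-1)F\sim-H-F
$$
by \eqref{equation:E}. The divisor $H+F$ is ample, since
$X\subset\P^N\times\P^m$.

By the Lefschetz theorem, the Picard group of the generic fiber of $\phi$ is
generated by $H$. The morphism $\phi$ is flat, and its fibers are reduced
and irreducible by Lemma~\ref{lemma:general}. So every prime divisor that
does not dominate $\P^m$ is pulled back from $\P^m$. This gives the last
assertion.
\end{proof}

\begin{lemma}
\label{lemma:intersections}
For $1\le i\le m$, one has
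$$
H^{n-i+1}\cdot F^{i-1}=\frac{m}{d}\,H^{n-i}\cdot F^i>0.
$$
\end{lemma}

\begin{proof}
The image of $E$ in $\P^N$ has dimension $n-m-1<n-i$. Hence
$E\cdot H^{n-i}\cdot F^{i-1}=0$. Now use \eqref{equation:E} and the
inequality $H^n>0$.
\end{proof}

\section{Global thresholds}
\label{section:lct}

We keep the notation of Section~\ref{section:construction}. Let $V$ be a
fiber of $\phi$. Choose coordinates $\sigma_0,\ldots,\sigma_m$ on $\P^m$
such that $\phi(V)=(1:0:\ldots:0)$. Let $X_i\subset X$ be given by
$\sigma_1=\ldots=\sigma_i=0$, so that
$$
X=X_0\supset X_1\supset\ldots\supset X_m=V.
$$
Each $X_i$ is a connected local complete intersection of dimension $n-i$. It
is smooth wherever $\phi$ is smooth, so its singular locus has dimension at
most $m$. Hence $X_i$ is normal and irreducible. It is a Cartier divisor of
class $F$ on $X_{i-1}$.

Let $D\qlineq-K_X$ be an effective $\Q$-divisor. Put $D_0=D$. Define numbers
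$a_i(D)\ge 0$ and effective $\Q$-divisors $D_i$ on $X_i$ by
$$
D_{i-1}=a_i(D)X_i+\Omega_i,\qquad D_i=\Omega_i\big\vert_{X_i},
$$
where the support of $\Omega_i$ does not contain $X_i$. Both $a_i(D)$ and
$D_i$ depend linearly on $D$. Note that $D_m\qlineq H\vert_V$.

\begin{lemma}
\label{lemma:flag}
Let $\mu>0$ be a rational number. Suppose that $\mu a_i(D)\le 1$ for all
$i$, and that $(V,\mu D_m)$ is log canonical. Then $(X,\mu D)$ is log
canonical at every point of $V$.
\end{lemma}

\begin{proof}
Suppose that $(X_i,\mu D_i)$ is log canonical at the points of $V$. By
Theorem~\ref{theorem:adjunction}, the same holds for
$(X_{i-1},X_i+\mu\Omega_i)$. Then it holds for $(X_{i-1},\mu D_{i-1})$,
because $\mu a_i(D)\le 1$. We conclude by descending induction on $i$.
\end{proof}

\begin{lemma}
\label{lemma:lct}
One has $\lct(X)=\lambda$.
\end{lemma}

\begin{proof}
It follows from \eqref{equation:E} and Lemma~\ref{lemma:Fano} that
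$$
-K_X\qlineq\frac{1}{d}E+\frac{d+m}{d}X_1.
$$
Hence $\lct(X)\le d/(d+m)=\lambda$.

Let $D\qlineq-K_X$ be effective, and let $V$ be any fiber of $\phi$. Put
$a=a_1(D)+\ldots+a_m(D)$. The effective divisor $\Omega_m$ on $X_{m-1}$ has
class $H+(1-a)F$. Since $H$ is nef, Lemma~\ref{lemma:intersections} gives
$$
0\le\big(H+(1-a)F\big)\cdot H^{n-m}\cdot F^{m-1}
=\Big(\frac{m}{d}+1-a\Big)H^{n-m}\cdot F^m.
$$
Thus $\lambda a\le 1$. The pair $(V,\lambda D_m)$ is log canonical by
Corollary~\ref{corollary:fiber-lct} and \eqref{equation:numbers}. So
$(X,\lambda D)$ is log canonical along $V$ by Lemma~\ref{lemma:flag}. Since
$V$ and $D$ are arbitrary, we get $\lct(X)\ge\lambda$.
\end{proof}

\section{K-stability}
\label{section:stability}

We keep the notation of Sections~\ref{section:construction} and
\ref{section:lct}. For a fiber $V$ of $\phi$, put
$$
N_k=h^0\big(X,\O_X(-kK_X)\big),\qquad
N_k'=\binom{k+m}{m}\,h^0\big(V,\O_V(kH)\big).
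$$

\begin{lemma}
\label{lemma:ratio}
If $k$ is sufficiently large, then $1-N_k'/N_k\le\lambda/6$.
\end{lemma}

\begin{proof}
Put $u_i=\binom{n}{i}H^{n-i}\cdot F^i$. Then $(-K_X)^n=u_0+\ldots+u_m$, and
$V$ has degree $H^{n-m}\cdot F^m$. Comparing the leading terms of the
Hilbert polynomials, we get
$$
\lim_{k\to\infty}\frac{N_k'}{N_k}=\frac{u_m}{u_0+\ldots+u_m}.
$$
Put $\epsilon=m^2/(d(n-m))$. Since $m<2q$, $d\ge 2$ and $n-m\ge 12q^3$, we
have $\epsilon<1/(6q)\le\lambda/6$. By Lemma~\ref{lemma:intersections},
$$
\frac{u_{i-1}}{u_i}=\frac{i}{n-i+1}\cdot\frac{m}{d}\le\epsilon
$$
for $1\le i\le m$. Hence $u_0+\ldots+u_m\le u_m/(1-\epsilon)$, and the limit
is at least $1-\epsilon>1-\lambda/6$.
\end{proof}

\begin{lemma}
\label{lemma:delta}
One has $\delta(X)\ge 6/5$.
\end{lemma}

\begin{proof}
Let $G$ be a prime divisor over $X$. Choose a fiber $V$ of $\phi$ that meets
the center of $G$, and consider the flag of Section~\ref{section:lct}. Fix
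$k$ so large that Lemmas~\ref{lemma:fiber-basis} and \ref{lemma:ratio}
apply. Put $R=H^0(X,\O_X(kH+kF))$.

Take a non-zero $e\in R$. Divide it by the largest possible power
$\sigma_1^{b_1}$, and restrict the quotient to $X_1$. Then divide by the
largest possible power $\sigma_2^{b_2}$, restrict to $X_2$, and so on. We
obtain a vector $b(e)=(b_1,\ldots,b_m)$ and a non-zero section
$\bar e\in H^0(V,\O_V(kH))$, where we use $\sigma_0$ to trivialize
$\O_V(F)$. The function $b$ defines a filtration of $R$ indexed by
$\Z^m_{\ge 0}$ with the lexicographic order. The map $e\mapsto\bar e$
induces an embedding of each graded piece
$$
R_b\hookrightarrow H^0\big(V,\O_V(kH)\big).
$$
Put $|b|=b_1+\ldots+b_m$. If $|b|\le k$, then this embedding is an
isomorphism. Indeed, every section of $\O_V(kH)$ is the restriction of a
form $h$ of degree $k$ on $\P^N$, and
$$
\sigma_0^{k-|b|}\sigma_1^{b_1}\cdots\sigma_m^{b_m}h\in R.
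$$

Any two filtrations of a finite-dimensional vector space have a common
compatible basis (see \cite[Lemma~3.1]{AZ22}). Choose a basis of $R$
compatible with both $b$ and $\ord_G$. Let $D$ be the corresponding divisor
of $k$-basis type. Then $\ord_G(D)=S_k(G)$.

Exactly $N_k'$ elements $e$ of this basis satisfy $|b(e)|\le k$. Let $D'$ be
the sum of their divisors, divided by $kN_k'$. Then $D'\qlineq-K_X$ and
$$
D=\frac{N_k'}{N_k}D'+D'',
$$
where $D''$ is effective and $D''\qlineq-(1-N_k'/N_k)K_X$. By
Lemmas~\ref{lemma:lct} and \ref{lemma:ratio}, we have
\begin{equation}
\label{equation:tail}
\ord_G(D'')\le\frac{1}{6}A_X(G).
\end{equation}

Every vector $b$ with $|b|\le k$ occurs for the same number of basis
elements. The average of $b_i$ over these vectors is $k/(m+1)$. Hence
$$
a_i(D')=\frac{1}{m+1}\le\frac{2}{3}
$$
for every $i$. For each such $b$, the sections $\bar e$ with $b(e)=b$ form a
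basis of $H^0(V,\O_V(kH))$. So $D'_m$ is an average of divisors of $k$-basis
type on $V$. By Lemma~\ref{lemma:fiber-basis}, the pair $(V,\frac32D'_m)$ is
log canonical. Then $(X,\frac32D')$ is log canonical at every point of $V$
by Lemma~\ref{lemma:flag}.

The center of $G$ meets $V$, so $\ord_G(D')\le\frac23A_X(G)$. Together with
\eqref{equation:tail}, this gives
$$
S_k(G)\le\frac23A_X(G)+\frac16A_X(G)=\frac56A_X(G).
$$
It remains to let $k$ tend to infinity.
\end{proof}

Theorem~\ref{theorem:main} follows from Lemmas~\ref{lemma:Fano},
\ref{lemma:lct} and \ref{lemma:delta} and Theorem~\ref{theorem:delta}.

\end{document}
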